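\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the Procesi--Schwarz description of orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finite group of linear transformations of $\R^n$. By a theorem of Procesi and Schwarz, its orbit space is cut out by the condition that the Gram matrix of the differentials of the fundamental invariants be positive semi-definite. We prove this by differentiating one explicit product of quadratic polynomials. The argument uses neither stabilizers nor the separation of orbits, and it is the same at all points. A Gaussian version of it covers compact groups without Luna's slice theorem. We also shorten the constructions, due to Moustrou, Riener and Schabert, of generic descriptions with few inequalities.
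\end{abstract}

\maketitle

\section{Introduction}

The image of $\R^n$ under a polynomial map is semi-algebraic, but it is usually hard to write down inequalities for it. Quotient maps of finite groups are an exception. Let $G\subseteq\mathrm{GL}_n(\R)$ be finite, and call the elements of $\R[X]^G=\R[X_1,\dots,X_n]^G$ \emph{invariants}. This algebra has a finite set of generators $\pi_1,\dots,\pi_m$, which are the components of the \emph{Hilbert map} $\Pi$. The \emph{orbit space} $\Pi(\R^n)$ lies in the real zero set $V(I_\Pi)\subseteq\R^m$ of the ideal
\[
I_\Pi=\{F\in\R[Y_1,\dots,Y_m]\mid F(\Pi)=0\}.
\]
The inclusion is often strict, because $\Pi$ can take real values at non-real points.

Fix any $G$-invariant inner product and use orthonormal coordinates for it, so that $G\subseteq\mathrm{O}(n)$ and $\langle v,w\rangle=\sum_jv_jw_j$. We identify the differential $df$ of a polynomial with its gradient. An invariant satisfies $df(gX)=g\,df(X)$ for $g\in G$, so the entries of
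\[
M_\Pi=\big(\langle d\pi_j,d\pi_k\rangle\big)_{1\le j,k\le m}
\]
are invariants. Expressing them through $\pi_1,\dots,\pi_m$ gives a well-defined real symmetric matrix $M_\Pi(z)$ for each $z\in V(I_\Pi)$.

\begin{theorem}[Procesi and Schwarz \cite{PS85}]\label{thm:main}
For every finite group $G\subseteq\mathrm{GL}_n(\R)$ and every system $\Pi$ of generators of $\R[X]^G$,
\[
\Pi(\R^n)=\{z\in V(I_\Pi)\mid M_\Pi(z)\text{ is positive semi-definite}\}.
\]
\end{theorem}

The plan of proof goes back to Procesi and Schwarz, who treated compact groups in \cite{PS85} and gave an elementary account of the finite case in \cite{PS88}. One lifts $z$ to a complex point $x=a+ib$ and, if $b\neq0$, looks for an invariant $f$ with $\langle df,df\rangle(x)<0$. Their argument reaches $f$ in three steps.\footnote{This summary of \cite{PS85,PS88} is from memory. None of our proofs depends on it.} First, invariants separate complex orbits, so $\bar x=\sigma x$ for some $\sigma\in G$. Second, every vector fixed by the stabilizer of $x$, and in particular $ib$, is the differential at $x$ of a complex invariant polynomial. This comes from the slice theorem or, for finite groups, from interpolation and averaging. Third, $\sigma$ is used to pass to real coefficients. The recent proof of Moustrou, Riener and Schabert \cite{MRS} also starts from $\sigma$. It transfers the positivity condition to the cyclic group $\langle\sigma\rangle$, by a perturbation and a rank statement from \cite{AS}, and then works with the subgroup $\langle\sigma^2\rangle$. Reformulations over real closed fields and in terms of sums of squares can be found in \cite{CKS} and \cite[Appendix~B]{KSV}.

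We keep the plan but need none of these steps, because $f$ can be written down:
\[
f=\prod_{u\in Ga}\big(\langle X-u,X-u\rangle+\langle b,b\rangle\big).
\]
The product runs over the orbit of the \emph{real part} of $x$. Exactly one factor vanishes at $x$, whatever the stabilizer of $x$ may be, and the product rule does the rest. The closest construction we know is in \cite[Proposition~5]{MRS}, where symmetric functions of the translates of $(X_j-a_j)^2$ yield an invariant sum of squares that is negative at $x$. That polynomial need not have the form $\langle df,df\rangle$, and it serves there for a different description of the orbit space.

Up to a set of lower dimension, far fewer inequalities may suffice. Br\"ocker \cite{Br} showed that $k$ are enough, where $2^k$ is the largest order of an elementary abelian $2$-subgroup of $G$. In \cite{MRS} such inequalities are constructed for $k=1$ and for abelian groups, by induction along chains of subgroups. In both cases we give a closed formula and verify it directly.

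Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, which is complete at the end of Subsection~\ref{sub:proof}, followed by the extension to compact groups. Section~\ref{sec:few} treats descriptions with few inequalities, and Section~\ref{sec:end} records two questions.

\section{The inequalities of the real orbit space}\label{sec:main}

\subsection{Notation and complex preimages}
We extend $\langle\cdot,\cdot\rangle$ \emph{bilinearly} to $\C^n$ and write $|v|^2=\langle v,\bar v\rangle$. Thus $\langle ib,ib\rangle=-|b|^2$ for $b\in\R^n$. Invariants always have real coefficients. The following standard lemma is also the starting point of the earlier proofs.

\begin{lemma}\label{lem:lift}
Every $z\in V(I_\Pi)$ equals $\Pi(x)$ for some $x\in\C^n$. For each such $x$ and each invariant $f$, the value $f(x)$ is real. If $M_\Pi(z)$ is positive semi-definite, then also $\langle df,df\rangle(x)\ge0$.
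\end{lemma}

\begin{proof}
If there is no such $x$, Hilbert's Nullstellensatz gives $1=\sum_jh_j\,(\pi_j-z_j)$ with $h_j\in\C[X]$. After taking real parts of coefficients and averaging over $G$, we have $h_j=H_j(\Pi)$ with $H_j\in\R[Y]$. Then $1-\sum_jH_j\,(Y_j-z_j)$ lies in $I_\Pi$ and does not vanish at $z$, a contradiction.

Now write $f=F(\Pi)$ with $F\in\R[Y]$. Then $f(x)=F(z)$, and the chain rule gives $\langle df,df\rangle(x)=v^TM_\Pi(z)v$ with $v=dF(z)\in\R^m$.
\end{proof}

\subsection{A direct proof of Theorem \ref{thm:main}}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $z=\Pi(x)$ with $x\in\R^n$, then $M_\Pi(z)$ is a Gram matrix of real vectors, hence positive semi-definite.

Conversely, let $z\in V(I_\Pi)$ with $M_\Pi(z)$ positive semi-definite. By Lemma~\ref{lem:lift}, $z=\Pi(x)$ for some $x=a+ib$ with $a,b\in\R^n$. For each point $u$ of the orbit $Ga$, put
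\[
q_u=\langle X-u,X-u\rangle+|b|^2\in\R[X].
\]
The value
\begin{equation}\label{eq:q}
q_u(x)=|a-u|^2+2i\langle a-u,b\rangle
\end{equation}
is zero if and only if $u=a$. Since $q_u(gX)=q_{g^{-1}u}(X)$ for $g\in G$, the polynomials
\[
f=\prod_{u\in Ga}q_u\qquad\text{and}\qquad h=\sum_{u\in Ga}\ \prod_{v\in Ga\setminus\{u\}}q_v
\]
are invariants. Hence the non-zero number $h(x)=\prod_{v\ne a}q_v(x)$ is real. The product rule gives $df(x)=h(x)\,dq_a(x)=2i\,h(x)\,b$, so by Lemma~\ref{lem:lift}
\[
0\le\langle df,df\rangle(x)=-4\,h(x)^2\,|b|^2 .
\]
Therefore $b=0$ and $z=\Pi(a)\in\Pi(\R^n)$.
\end{proof}

\begin{example}
For the symmetry group of the square take $\pi_1=X_1^2+X_2^2$ and $\pi_2=X_1^4+X_2^4$. The point $x=(1,i)$, also considered in \cite[Example~21]{MRS}, has the real image $z=(0,2)$. The four quadratic polynomials are $\pi_1+2\pm2X_1$ and $\pi_1+2\pm2X_2$. Their values at $x$ are $4$, $0$ and $2\pm2i$, so $h(x)=32$. Their product is
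\[
f=(\pi_1+2)^4-4\pi_1(\pi_1+2)^2+8(\pi_1^2-\pi_2),
\]
whose gradient with respect to $(\pi_1,\pi_2)$ at $z$ is $v=(16,-8)$. Since $M_\Pi(z)=\left(\begin{smallmatrix}0&16\\16&0\end{smallmatrix}\right)$, we find $v^TM_\Pi(z)v=-4096=-4\cdot32^2$, as predicted.
\end{example}

\begin{remark}
The second description of the orbit space in \cite[Theorem~6]{MRS} follows as well. Let $p_1,\dots,p_l$ generate $\R[X]$ as an $\R[X]^G$-module, let $\mathcal R$ denote averaging over $G$, and put $B=(\mathcal R(p_jp_k))_{j,k}$. Let $z=\Pi(x)\in V(I_\Pi)$. If $p=\sum_jc_jp_j$ with invariants $c_j$, then $\mathcal R(p^2)=c^TBc$. So $B(z)$ is positive semi-definite if and only if $\mathcal R(p^2)(x)\ge0$ for all $p\in\R[X]$. This holds if $x$ is real. Conversely, it makes $\langle df,df\rangle=\sum_j\mathcal R((\partial_jf)^2)$ non-negative at $x$ for every invariant $f$, and then $x$ is real by the proof above.
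\end{remark}

\subsection{Compact groups}
For an infinite orbit the product is not available, but a Gaussian integral of the same polynomials $q_u$ still singles out $u=a$. We combine Laplace's method with a vector of minimal length. The latter device is due to Kempf and Ness \cite{KN}, whose theory is also used in \cite{PS85}; we need only the vanishing of a first derivative.

\begin{theorem}[Procesi and Schwarz \cite{PS85}]\label{thm:compact}
The statement of Theorem~\ref{thm:main} holds for every compact group $G\subseteq\mathrm O(n)$.
\end{theorem}

\begin{proof}
The inclusion ``$\subseteq$'' and Lemma~\ref{lem:lift} are proved as before, averaging with the Haar measure. Let $z\in V(I_\Pi)$ with $M_\Pi(z)$ positive semi-definite, and choose $x=a+ib$ of minimal length in the non-empty closed set $\Pi^{-1}(z)\subseteq\C^n$. Let $\xi$ be in the Lie algebra of $G$, so that $\xi$ is a real skew-symmetric matrix. The entire map $s\mapsto\Pi(e^{s\xi}x)$ is constant on $\R$, hence on $\C$. Differentiating along real $s$, minimality gives
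\[
0=\frac{d}{ds}\Big|_{s=0}|e^{is\xi}x|^2=4\langle\xi a,b\rangle .
\]
Thus $b$ is orthogonal to the tangent space $W$ at $a$ of the compact submanifold $Ga\subseteq\R^n$. Let $r=\dim W$, let $\mu$ be the Riemannian measure of $Ga$ (the counting measure if $r=0$), and for $t>0$ put
\[
f_t(X)=t^r\int_{Ga}e^{-t^2q_u(X)}\,d\mu(u).
\]
Since $\mu$ is $G$-invariant, truncating the exponential series gives invariants. Their values and differentials at $x$ converge to those of $f_t$. Hence $f_t(x)\in\R$ and $\langle df_t,df_t\rangle(x)\ge0$ by Lemma~\ref{lem:lift}.

We claim that there is a constant $c\in\C\setminus\{0\}$ such that, for every continuous $\varphi$ on $Ga$,
\begin{equation}\label{eq:laplace}
\lim_{t\to\infty}t^r\int_{Ga}\varphi(u)\,e^{-t^2q_u(x)}\,d\mu(u)=c\,\varphi(a).
\end{equation}
By \eqref{eq:q} the exponential has modulus $e^{-t^2|u-a|^2}$, so only a neighbourhood of $a$ contributes to the limit. There $Ga$ is a smooth graph $u=a+w+\nu(w)$ over a small ball in $W$, with $\nu(w)\in W^\perp$ and $\nu(w)=O(|w|^2)$. In this chart $\mu$ has a bounded continuous density, equal to $1$ at $w=0$. As $b\perp W$,
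\[
q_u(x)=|w|^2+|\nu(w)|^2-2i\langle\nu(w),b\rangle=|w|^2+iQ(w)+O(|w|^3)
\]
for a real quadratic form $Q$ on $W$. Substitute $w/t$ for $w$. The new integrand is bounded by a constant times $e^{-|w|^2}$, so dominated convergence gives \eqref{eq:laplace} with $c=\int_We^{-|w|^2-iQ(w)}\,dw$. If $\lambda_1,\dots,\lambda_r$ are the eigenvalues of $Q$, then $c^2=\prod_j\pi/(1+i\lambda_j)\neq0$, which proves the claim.

Taking $\varphi=1$ shows that $c=\lim f_t(x)$ is real. Taking $\varphi(u)=x-u$ shows that $-df_t(x)/(2t^2)$ tends to $icb$. Therefore $-c^2|b|^2\ge0$, and $b=0$.
\end{proof}

\section{Generic descriptions with few inequalities}\label{sec:few}

In this section $G\subseteq\mathrm O(n)$ is finite again, and invariants are also regarded as functions on $V(I_\Pi)$. We use the notion of genericity from \cite{MRS}.

\begin{definition}
Invariants $f_1,\dots,f_k$ \emph{generically describe} the orbit space if $\Pi(\R^n)$ is the union of $\{z\in V(I_\Pi)\mid f_1(z)>0,\dots,f_k(z)>0\}$ and a set of dimension less than $\dim\Pi(\R^n)$.
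\end{definition}

Here we do use the group element that realizes complex conjugation, as in \cite{MRS}.

\begin{lemma}\label{lem:criterion}
Let $f_1,\dots,f_k$ be non-zero invariants that are non-negative on $\R^n$. Suppose that $f_1(x),\dots,f_k(x)$ are not all positive whenever $x\in\C^n$ satisfies $\bar x=\sigma x$ for some $\sigma\in G\setminus\{1\}$ whose order is a power of two. Then $f_1,\dots,f_k$ generically describe the orbit space.
\end{lemma}

\begin{proof}
The fibres of $\Pi$ in $\C^n$ are the orbits. Indeed, if $y\notin Gx$, take $p\in\C[X]$ vanishing at $y$ and nowhere on $Gx$. Then $\prod_{g\in G}p(gX)$ separates $x$ from $y$, and it lies in $\C[\pi_1,\dots,\pi_m]$ because its real and imaginary parts are invariants.

Let all $f_j$ be positive at $z\in V(I_\Pi)$, and write $z=\Pi(x)$. Since $\Pi(\bar x)=z$, we have $\bar x=\sigma x$ for some $\sigma\in G$. Then $\sigma^2x=x$, so we may replace $\sigma$ by an odd power of itself whose order is a power of two. The hypothesis forces $\sigma=1$, so $z\in\Pi(\R^n)$. All other points of $\Pi(\R^n)$ come from real zeros of $f_1\cdots f_k$ and form a set of dimension less than $n$. Finally, $\dim\Pi(\R^n)=n$ because the fibres are finite.
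\end{proof}

\subsection{Br\"ocker's bound for $k=1$}
Br\"ocker's number $k$ equals $1$ exactly when $G$ has even order and no two distinct involutions of $G$ commute.

\begin{theorem}[cf.\ {\cite[Theorem 23]{MRS}}]\label{thm:one}
If $k=1$, the orbit space is generically described by
\[
\Delta=\prod_{\tau}\delta_\tau,\qquad\delta_\tau=\langle X-\tau X,X-\tau X\rangle,
\]
where $\tau$ runs over the involutions of $G$.
\end{theorem}

\begin{proof}
Since $\delta_\tau(gX)=\delta_{g^{-1}\tau g}(X)$, the non-zero sum of squares $\Delta$ is an invariant. Let $x=a+ib$ and $\sigma$ be as in Lemma~\ref{lem:criterion}. If $\sigma$ has order at least four, the involution in $\langle\sigma\rangle$ is a power of $\sigma^2$ and fixes $x$, so $\Delta(x)=0$. If $\sigma$ is an involution, then $\delta_\sigma(x)=-4|b|^2$. The other involutions fall into pairs $\tau\neq\sigma\tau\sigma$, and $\delta_{\sigma\tau\sigma}(x)=\delta_\tau(\bar x)=\overline{\delta_\tau(x)}$. Hence $\Delta(x)\le0$.
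\end{proof}

\begin{remark}
This also recovers the polynomial of \cite{MRS}. A Sylow $2$-subgroup $S$ has a central involution $\tau$, which is then its only involution. In orthonormal coordinates their polynomial is therefore a positive multiple of $\prod_{gS\in G/S}\delta_{g\tau g^{-1}}$. By Sylow's theorem all involutions are conjugate to $\tau$, so this product is the odd power $\Delta^{[C_G(\tau):S]}$.
\end{remark}

\subsection{Br\"ocker's bound for abelian groups}
Let $G$ be abelian, so that $E=\{g\in G\mid g^2=1\}$ is a vector space of dimension $k$ over $\mathbb F_2$. Diagonalizing $G$ gives a basis $\ell_1,\dots,\ell_n$ of the complex linear forms with $\ell_j(gX)=\chi_j(g)\ell_j(X)$. The characters $\chi_j$ have trivial common kernel and restrict to linear functionals on $E$. After renumbering, $\chi_1,\dots,\chi_k$ already have trivial common kernel on $E$. Let $\bar\ell_j$ be obtained from $\ell_j$ by conjugating the coefficients.

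\begin{theorem}[cf.\ {\cite[Theorem 29]{MRS}}]\label{thm:abelian}
If $G$ is abelian, the orbit space is generically described by the $k$ quadratic forms $f_j=\ell_j\bar\ell_j$, $1\le j\le k$.
\end{theorem}

\begin{proof}
Each $f_j$ is a non-zero sum of two real squares, and it is an invariant because $|\chi_j|=1$. For $x$ and $\sigma$ as in Lemma~\ref{lem:criterion},
\[
f_j(x)=\ell_j(x)\,\overline{\ell_j(\bar x)}=\overline{\chi_j(\sigma)}\,|\ell_j(x)|^2 .
\]
If all these values were positive, then $\chi_1,\dots,\chi_k$ would be trivial on $\langle\sigma\rangle$. This is impossible, since $\langle\sigma\rangle$ contains a non-trivial element of $E$.
\end{proof}

\begin{example}
Let $G\cong C_4\times C_2$ be generated by the cyclic shift of the coordinates of $\R^4$ and by $-I$. We may take $\ell_1=X_1+X_2+X_3+X_4$ and $\ell_2=X_1+iX_2-X_3-iX_4$. The orbit space is then generically described by
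\[
(X_1+X_2+X_3+X_4)^2\qquad\text{and}\qquad(X_1-X_3)^2+(X_2-X_4)^2 .
\]
The two descriptions in \cite[Example~30]{MRS} reach degrees four and six, respectively.
\end{example}

\section{Concluding remarks and open questions}\label{sec:end}

The proof of Theorem~\ref{thm:main} is purely algebraic. It remains valid word for word over any real closed field, and it excludes each point of $V(I_\Pi)\setminus\Pi(\R^n)$ by an explicit invariant $f$ of degree at most $2|G|$. For compact groups our argument passes to a limit and gives no such bound. Is there a closed formula for $f$ in that case too?

The formulas in Theorems~\ref{thm:one} and~\ref{thm:abelian} cover the same groups as \cite{MRS}. They do not answer the question raised there of finding Br\"ocker's inequalities explicitly for other groups, for instance $\lfloor n/2\rfloor$ inequalities for the symmetric group $S_n$.

\end{document}
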